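# Topological Protection of Coherence without a Gap: Disordered Open Quantum Networks in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time coherence of qubits at the boundary of a disordered network of qubits and lossy cavities. We prove that the real-space winding number fixes the signed density of dark boundary states in any dimension, for any size of unit cell and for arbitrary stationary finite-range couplings. No spectral gap, mobility gap or pseudogap is assumed; a bulk log-determinant only has to be finite. The winding number is the slope of this convex log-determinant in an imaginary gauge field. At a kink, the two one-sided slopes bound the density sharply. For the honeycomb network with independent positive couplings we show that kinks never occur. With identically distributed bonds, the mean asymptotic coherences below a zigzag edge then add up to exactly 1/3 per boundary cell, at every disorder strength. Strong multiplicative disorder makes even a trivial zigzag edge protective.

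## I. Introduction

A qubit coupled to lossy cavities can retain its coherence if it overlaps with a dark state, an eigenstate with no weight on the cavities. Rudner, Levin and Levitov classified clean lossy chains by a winding number [1], and Campos Venuti *et al.* used the associated edge states to protect a boundary qubit [2]. Yao *et al.* [3] added quenched disorder. They evaluated a real-space winding number numerically for a dimer and a trimer chain, and found that it predicts the long-time coherence, including re-entrant phases. They left larger unit cells and higher dimensions open.

The related problem for closed chiral systems has a rigorous theory. The real-space invariant was developed in Ref. [4], and Graf and Shapiro proved the bulk-edge correspondence for chains with a mobility gap [5]. The most general result we know is due to Schulz-Baldes and Stoiber [6]. In any dimension, they equate the winding number with the signed density of surface zero modes under one of three hypotheses: a spectral gap, a mobility gap, or a pseudogap in which the integrated density of states near zero is $O(\epsilon^\gamma)$ with $\gamma>3/2$. These hypotheses are hard to verify at strong disorder. For the honeycomb lattice, Ref. [6] obtains the density 1/3 at a zigzag edge when the bulk is clean. Bulk bond disorder has been studied in narrow ribbons [7].

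Here we dispense with all three hypotheses for finite-range couplings, and derive the consequences for coherence. We then solve the honeycomb network with bulk bond disorder of arbitrary strength.

Our method uses the imaginary gauge field of Hatano and Nelson [8] and the Fuglede–Kadison determinant [9]. In one dimension, the links between log-determinants, Lyapunov exponents and winding numbers are known [10,11]. Convexity of twisted determinants appears in Ref. [12], and our Schur-complement estimates are modeled on noncommutative Szegő theory [13]. The new step is an exact formula for the dimension of a half-space kernel in terms of a one-sided slope.

Section II describes the networks, and Sec. III states the general correspondence. Section IV applies it to chains and to the honeycomb network. Section V treats finite depth, and Sec. VI concludes. Proofs are given in the Appendices.

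## II. The Setup

Each cell $x\in\mathbb Z^d$ contains $m$ cavities and $qm$ qubits. The couplings conserve the number of excitations, and the cavities decay at zero temperature. Qubit $i$ starts in an equal superposition, with everything else in the ground state. The Lindblad equation then gives its coherence as [2,3]

$$
\mathcal C_i(t)=\big|\langle i|e^{-it\mathsf H}|i\rangle\big|,\qquad 
\mathsf H=\begin{pmatrix}\Lambda&\mathsf V\\ \mathsf V^\dagger&\Delta-i\Gamma\end{pmatrix},
\tag{1}
$$

where the two blocks refer to qubits and cavities. We make three assumptions.

1. The qubit block $\Lambda$ acts within cells. It has distinct non-random levels $E_1,\dots,E_q$, each $m$-fold degenerate in every cell. Its eigenvectors may be random.
2. In an eigenbasis of $\Lambda$, the coupling $\mathsf V$ consists of operators $V_1,\dots,V_q$ on $\ell^2(\mathbb Z^d;\mathbb C^m)$. Each is uniformly bounded, has range at most an integer $R$, and has a translation-invariant distribution. Correlations are allowed.
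3. The cavity Hamiltonian $\Delta$ is bounded, Hermitian and of finite range. The loss rates in the diagonal matrix $\Gamma$ are bounded above and away from zero. Both are otherwise arbitrary.

The dimer and trimer of Ref. [3] have $d=m=1$, with $q=1$ and $q=2$ respectively.

To introduce a boundary, fix a unit vector $\mathbf n$ and let $X=\mathbf n\cdot x+r$ be the depth of cell $x$. Thus $r$ is the depth of the cell at the origin. We keep the cells with $X\ge0$, with projection $\chi_+$, and replace $V_a$ by

$$T_a=\chi_+V_a\chi_++K_a .$$

Here $K_a$ is any bounded modification that is confined to a finite depth and is statistically homogeneous along the boundary (see Appendix B). From now on $\mathsf H$ denotes this half-space operator. The dark states of energy $E_a$ form $\ker T_a^\dagger$, and we write $P_a$ for the orthogonal projection onto them.

**Proposition 1.** *For every $\psi$, $\|e^{-it\mathsf H}\psi-\sum_ae^{-iE_at}P_a\psi\|\to0$ as $t\to\infty$. In particular,*

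$$
\mathcal C_i(t)=\Big|\sum_a c_{a,i}\,e^{-iE_at}\Big|+o(1),\qquad c_{a,i}=\langle i|P_a|i\rangle .
\tag{2}
$$

Disorder in the cavity frequencies, loss rates and cavity-cavity hopping therefore has no effect on the asymptotic coherence. The density of dark states per unit boundary area is

$$
N_a=\int_0^\infty dr\;\mathbb E\sum_{i\in\text{cell }0}c_{a,i}.
\tag{3}
$$

For a boundary along a lattice plane, the integral is a sum over layers. For $q=1$, $N_a$ is the mean asymptotic coherence summed over depth. We define $N_a'$ in the same way from $\ker T_a$, which consists of the cavity states decoupled from level $a$.

## III. Real-Space Winding Number without a Gap

Fix a level and drop its index. Let $\tau(A)=\mathbb E\operatorname{tr}A(0,0)$ be the trace per volume. For $\eta>0$ set

$$
W_\eta=\tau\big(U_\eta^\dagger[X,U_\eta]\big),\qquad U_\eta=V(V^\dagger V+\eta^2)^{-1/2}.
\tag{4}
$$

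At $\eta=0$, and summed over levels, this is the winding number of Ref. [3]. The regulator makes it well defined for every $V$.

An imaginary gauge field gives the deformed coupling $V_g=e^{gX}Ve^{-gX}$. Define

$$
F_\eta(g)=\tfrac12\,\tau\log(V_g^\dagger V_g+\eta^2),\qquad F(g)=\lim_{\eta\downarrow0}F_\eta(g).
\tag{5}
$$

**Theorem 1.** *Suppose that $F(0)>-\infty$.*

*(i) $F$ is finite and convex. Let $W_-\le W_+$ be its left and right derivatives at $0$. All limit points of $W_\eta$ as $\eta\to0$ lie in $[W_-,W_+]$.*

*(ii) For every boundary modification $K$, the densities $N$ and $N'$ are finite, and*

$$
W_-\le N-N'\le W_+ .
\tag{6}
$$

*(iii) If $K=0$ and $V(x,x')=0$ whenever $\mathbf n\cdot(x-x')<0$, then $N'=0$ and $N=W_-$.*

*(iv) Almost surely, the states with $e^{sX}\psi\in\ell^2$ for some $s>0$ are dense in the dark space.*

*(v) If $d=1$ and the disorder is ergodic, $W_\pm$ are integers. In that case (ii) and (iii) hold for almost every sample, with $N$ and $N'$ the ordinary dimensions.*

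Unless $F$ has a kink at $0$, the winding number $W=\lim_{\eta\to0}W_\eta$ thus exists, and

$$
N-N'=W .
\tag{7}
$$

In particular $N\ge W$, so a positive winding number forces coherence to survive. The parameter $g$ is physical, since it rescales inward and outward couplings by reciprocal factors. By convexity, Eq. (7) holds for $V_g$ at all but countably many $g$.

At a kink, Eq. (6) cannot be improved. Let $S$ be the shift on a chain. The operators $V=1+S$ and $V=1+S^{-1}$ both have $N=N'=0$, while $[W_-,W_+]$ equals $[0,1]$ and $[-1,0]$ respectively.

The hypothesis $F(0)>-\infty$ is easy to check. If $y$ is an extreme point of the convex hull of the hopping vectors that occur in $V$, then

$$
F(0)\ge\mathbb E\log|\det V(y,0)| .
\tag{8}
$$

With one cavity per cell, it suffices that one outermost coupling has a finite mean logarithm. Its distribution may cover zero.

## IV. Disordered Non-Hermitian Networks

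### A. Chains with an arbitrary unit cell

Let $d=m=1$, with ergodic disorder, $K_a=0$ and any number $q$ of qubits per cell. Suppose that cavity $j$ couples to level $a$ with amplitude $u_{a,j}$ in cell $j$ and $u'_{a,j}$ in cell $j+1$. Assume that $\lambda_a=\mathbb E\log|u_{a,j}|$ and $\lambda_a'=\mathbb E\log|u'_{a,j}|$ are finite. Then (Appendix B 5)

$$
F_a(g)=\max(\lambda_a,\lambda_a'+g).
\tag{9}
$$

By Theorem 1(iii), level $a$ carries one dark state if $\lambda'_a>\lambda_a$ and none otherwise, including at the transition. Equation (2) gives decay, a plateau or persistent oscillations when the qubit overlaps with zero, one or several dark states.

The dimer has $(u,u')=(J_1,J_2)$. The trimer with degenerate qubits has $(u_\pm,u'_\pm)=(J\pm J_2,\,J_3)/\sqrt2$. This proves that the numerically evaluated invariant of Ref. [3] changes exactly at the localization-length boundaries found there and in Ref. [4].

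For the dimer, solving $T^\dagger\psi=0$ gives

$$
\mathcal C_1(\infty)=\Big[\sum_{j\ge0}\prod_{k=1}^{j}(J_{1,k}/J_{2,k})^2\Big]^{-1},
$$

a series familiar from the surface magnetization of Ising chains [14]. For independent cells, Jensen's inequality yields $\mathbb E\,\mathcal C_1(\infty)\ge1-\mathbb E(J_{1,k}/J_{2,k})^2$. The estimate proposed in Ref. [3] is therefore a lower bound.

### B. Disordered honeycomb network

Now let $d=2$ and $m=q=1$. Cavity $x$ couples to the qubits at $x$, $x+e_1$ and $x+e_2$ with amplitudes $J_{0,x}$, $J_{1,x}$ and $J_{2,x}$. We take these to be independent, with laws that depend only on the class $i=0,1,2$ and are supported in a compact subinterval of $(0,\infty)$. The interval may be arbitrarily wide.

Put $\lambda_i=\mathbb E\log J_{i,x}$. Let $F(\mathbf g)$ be the log-determinant obtained by multiplying $J_1$ by $e^{g_1}$ and $J_2$ by $e^{g_2}$. By the zigzag edge we mean $\mathbf n=e_1$ and $K=0$.

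**Theorem 2.** *$F$ is differentiable on $\mathbb R^2$. Hence $N-N'=W=\mathbf n\cdot\nabla F(0)$ for every orientation and every modification of the edge. Moreover:*

*(a) If the three classes have the same law, then $W=(n_1+n_2)/3$. At the zigzag edge,*

$$
\sum_{j\ge0}\mathbb E\,\mathcal C_{(j,0)}(\infty)=\frac13 .
\tag{10}
$$

*(b) The zigzag edge has $N>0$ whenever $e^{\lambda_1}>|e^{\lambda_0}-e^{\lambda_2}|$.*

*(c) Let $J_{i,x}=e^{\lambda_i+\sigma\xi_{i,x}}$, where the $\xi$ are i.i.d., bounded, centered and non-constant. Put $\kappa=\mathbb E|\xi_1+\xi_2+\xi_3-\xi_4-\xi_5-\xi_6|$ for six independent copies. The zigzag edge has $N>0$ whenever*

$$
\sigma\kappa>6\max(\lambda_0,\lambda_2)-2(\lambda_0+\lambda_1+\lambda_2).
\tag{11}
$$

At the zigzag edge, a dark state is determined by its values in the outermost layer. So $N>0$ implies that the outermost qubits have nonzero mean asymptotic coherence.

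The condition in (b) is the exact criterion for the clean lattice with couplings $e^{\lambda_i}$. At fixed $\lambda_i$, disorder therefore never shrinks the protected phase. By (c), enough disorder extends that phase to any given $\lambda_i$. Chains behave differently: by Eq. (9), identically distributed multiplicative noise leaves their phase diagram unchanged.

## V. Application to Quantum Memories

A device has finite depth. Let $\mathcal C_i^L(t)$ be the coherence when only the cells with $0\le X<L$ are kept.

**Proposition 2.** *Suppose that $F_a(0)>-\infty$ for all $a$. For almost every sample, every qubit $i$ and every $\epsilon>0$, there are $s>0$ and $t_0$ such that, for all large $L$,*

$$
\Big|\,\mathcal C_i^L(t)-\big|\textstyle\sum_ac_{a,i}e^{-iE_at}\big|\,\Big|\le\epsilon\qquad\text{for } t_0\le t\le e^{sL}.
$$

The storage time is thus exponentially long in the depth, even if the bulk is gapless.

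## VI. Conclusions

We have shown that the real-space winding number counts dark states in finite-range lossy networks of any dimension, without a gap or localization hypothesis. Theorem 1 concerns only $V$, so it also applies to the surface zero modes of closed chiral systems. In particular, the zigzag density 1/3 of the honeycomb lattice survives positive i.i.d. bond disorder of any strength.

Our assumptions exclude random qubit levels $E_a$ and initial states with several excitations. Unlike Ref. [6], we require strictly finite range. Honeycomb couplings of random sign and networks with $d\ge3$ are covered by Theorem 1, but we have not ruled out kinks for them.

## Appendix A: Long-Time Dynamics

*Proof of Proposition 1.* The statement is an instance of the stability theory of Ref. [15]; we give a direct argument. Write $\psi_t=e^{-it\mathsf H}\psi=(u_t,v_t)$, with $v_t$ the cavity part. Since $\partial_t\|\psi_t\|^2=-2\langle v_t,\Gamma v_t\rangle$, the function $\|v_t\|^2$ is integrable. It is also Lipschitz, so it tends to zero.

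Applying this to each initial state $\mathsf H^k\psi$ gives, by induction, $\mathsf H^k\psi_t=(\Lambda^ku_t,0)+o(1)$. Let $p(z)=\prod_a(z-E_a)$. Since $p(\Lambda)=0$, we get $e^{-it\mathsf H}p(\mathsf H)\psi\to0$. The evolution is a contraction, so it tends to zero on the closure of the range of $p(\mathsf H)$.

The orthogonal complement of this range is $\bigoplus_a\ker(\mathsf H^\dagger-E_a)$. If $\mathsf H^\dagger\psi=E_a\psi$, the imaginary part of $\langle\psi,\mathsf H^\dagger\psi\rangle$ shows that the cavity part of $\psi$ vanishes. Hence $\ker(\mathsf H^\dagger-E_a)=\ker T_a^\dagger$, and $\mathsf H=E_a$ on this space. ∎

*Proof of Proposition 2.* By Theorem 1(iv), approximate each $P_a|i\rangle$ by a dark state $\psi_a$ with $e^{2sX}\psi_a\in\ell^2$. Its truncation to depth $L$ solves the truncated eigenvalue equation up to $O(e^{-2sL})$. By Duhamel's formula, it evolves by the phase $e^{-iE_at}$ up to an error $O(te^{-2sL})$.

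For the remainder $(1-\sum_aP_a)|i\rangle$, Proposition 1 gives a time $t_0$ at which the norm is small. The truncated Hamiltonians converge strongly to $\mathsf H$, so the same holds at time $t_0$ for large $L$. Contractivity keeps this term, and the approximation errors, small at all later times. ∎

## Appendix B: Dark States and the Slope of the Log-Determinant

### 1. Traces and determinants

Let $\theta_y$ translate the disorder configuration $\omega$. We work in the von Neumann algebra of essentially bounded families satisfying

$$A_{\omega,r}(x+y,x'+y)=A_{\theta_y\omega,\,r+\mathbf n\cdot y}(x,x').$$

It contains $V$ and the bounded functions of $X$. Homogeneity of $K$ means that $K$ belongs to it as well. The trace per unit boundary area [6],

$$\mathcal T(A)=\int_{\mathbb R}dr\;\mathbb E\operatorname{tr}A_{\omega,r}(0,0),$$

is faithful, normal, semifinite and invariant under shifts of $r$. The dimension of a closed subspace is the trace of its projection. Thus $N=\dim\ker T^\dagger$ and $N'=\dim\ker T$. Polar decomposition gives the usual rank-nullity relation.

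Let $\chi_I$ project onto $X\in I$. Then $\mathcal T(f(X))=m\int f$, and $\mathcal T(\chi_IA)=|I|\tau(A)$ if $A$ does not depend on $r$. For bounded $I$, let $M_I$ be the compression of $M$ to the range of $\chi_I$. We use three standard facts for positive invertible $M$ on such ranges [9,13].

- **(D1)** $\mathcal T\log M$ is monotone in $M$. For invertible $C$, $\mathcal T\log(C^\dagger MC)=\mathcal T\log M+\mathcal T\log(C^\dagger C)$.
- **(D2)** For disjoint $I,J$, $\mathcal T\log M_{I\cup J}=\mathcal T\log M_J+\mathcal T\log G$. The Schur complement $G$ is the least of the operators $c^\dagger Mc$ with $c=\chi_I+\chi_Jc\chi_I$. In particular, $G\le M_I$.
- **(D3)** For an isometry $Y$, $\log(Y^\dagger MY)\ge Y^\dagger(\log M)Y$ (the operator Jensen inequality).

Put $M^g=V_g^\dagger V_g+\eta^2$ and $\Sigma_g(L)=\mathcal T\log M^g_{[0,L)}$ for integer $L$. For a polynomial $p$, finite range gives $\mathcal T\,p(M^g_{[0,L)})=L\,\tau\,p(M^g)+O(1)$. Approximating the logarithm uniformly shows that $\Sigma_g(L)/L\to2F_\eta(g)$.

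By (D2), the increment $\Sigma_g(L+1)-\Sigma_g(L)$ is $\mathcal T\log G$ for $I=[0,1)$ and $J=[1,L+1)$. It decreases as $J$ grows. Hence

$$
\Sigma_g(L+1)-\Sigma_g(L)\;\downarrow\;2F_\eta(g).
\tag{B1}
$$

### 2. A weighted inequality

Let $B_I=\binom{V\chi_I}{\eta\chi_I}$, so that $B_I^\dagger B_I=M^0_I$. Let $\Pi_I$ project onto the range of $B_I$. For a real Lipschitz function $\phi=\phi(X)$, put $V_\phi=e^\phi Ve^{-\phi}$ and $M^\phi=V_\phi^\dagger V_\phi+\eta^2$. Then

$$M_I^\phi=e^{-\phi}B_I^\dagger e^{2\phi}B_Ie^{-\phi}.$$

Apply (D1), and (D3) with $Y=B_I(M_I^0)^{-1/2}$, to obtain

$$
\mathcal T\log M_I^\phi\ge\mathcal T\log M^0_I+2\mathcal T(\phi\Pi_I)-2\mathcal T(\phi\chi_I).
\tag{B2}
$$

Taking $\phi=gX$ and any $V_{g_0}$ in place of $V$ shows that $g\mapsto\Sigma_g(L)$ has a supporting line at every point. So it is convex, and so are $F_\eta$ and $F$.

Next, with $M=M^0$,

$$W_\eta=\tau\big(M^{-1}V^\dagger[X,V]\big)+\tau\big(M^{-1/2}V^\dagger V[X,M^{-1/2}]\big).$$

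The last term has the form $\tau([X,f(M)])$ and vanishes. Also, $W_\eta=\sum_x(\mathbf n\cdot x)\,\mathbb E\|U_\eta(x,0)\|_2^2$ is real. Differentiating Eq. (5) therefore gives $W_\eta=F_\eta'(0)$. Once $F$ is shown to be finite, part (i) follows from the pointwise convergence of the convex functions $F_\eta$.

### 3. The counting formula

Since $F(0)>-\infty$, the kernel of $V$ has zero trace per volume. Hence $V$ is almost surely injective.

Let $Q_b$ project onto the orthogonal complement of the range of $A=V\chi_{[b,\infty)}$ within the region $X\ge b-R$. The dimension $D=\mathcal T(Q_b)$ is independent of $b$. We claim that

$$
D=mR+W_- .
\tag{B3}
$$

As $L\to\infty$, the projections $\Pi_{[b,L)}$ increase to a projection with diagonal blocks $A(A^\dagger A+\eta^2)^{-1}A^\dagger$ and $\eta^2(A^\dagger A+\eta^2)^{-1}\chi_{[b,\infty)}$. As $\eta\to0$, these converge strongly to $\chi_{[b-R,\infty)}-Q_b$ and, by injectivity, to $0$. For $f$ bounded and integrable on $[b-R,\infty)$, it follows that

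$$
\lim_{\eta\to0}\lim_{L\to\infty}\mathcal T(f\,\Pi_{[b,L)})=m\int_{b-R}^\infty f-\mathcal T(fQ_b).
\tag{B4}
$$

*Lower bound on $D$.* Fix a real $g$ and an integer $\ell>R$. Take $\phi=-g(\ell-X)_+$ and $I=[0,L)$ with $L>\ell+R$. Then $V_\phi$ acts as $V_g$ on $[0,\ell-R)$ and as $V$ on $[\ell+R,L)$. Its norm is bounded independently of $\ell$. By (D2),

$$\mathcal T\log M_I^\phi\le\Sigma_g(\ell-R)+C+\Sigma_0(L-\ell-R),$$

with $C$ independent of $\ell$, $L$ and $\eta\le1$. By (B1), $\Sigma_0(L)-\Sigma_0(L-\ell-R)\ge2(\ell+R)F(0)$. Inserting both estimates in (B2) gives

$$
\Sigma_g(\ell-R)+C-2(\ell+R)F(0)\ge2\mathcal T(\phi\Pi_{[0,L)})-2\mathcal T(\phi\chi_{[0,L)}).
$$

The left side increases with $\eta$, so we may freeze it at $\eta=\eta_0$. On the right we let $L\to\infty$ and then $\eta\to0$. By (B4), the limit is

$$2g\Big[\mathcal T\big((\ell-X)_+Q_0\big)-m\big(\ell R+R^2/2\big)\Big].$$

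Divide by $2\ell$ and let $\ell\to\infty$. For $g>0$, Fatou's lemma shows that $D<\infty$. Dominated convergence then gives $F_{\eta_0}(g)-F(0)\ge g(D-mR)$ for either sign of $g$. Letting $\eta_0\to0$,

$$
F(g)\ge F(0)+g\,(D-mR)\qquad\text{for all real } g.
$$

Thus $F$ is finite, and $D-mR\ge W_-$.

*Upper bound on $D$.* Let $c$ be the minimizer in (D2) for $M^0$, with $I=[0,1)$ and $J=[1,L)$, and let $G=c^\dagger M^0c$. Then $Y=B_{[0,L)}c\,G^{-1/2}$ is an isometry with $YY^\dagger=\Pi_{[0,L)}-\Pi_{[1,L)}$.

For $s>0$, use $\tilde c=e^{-sX}ce^{sX}$ as a trial operator for $M^{-s}$. It satisfies

$$\tilde c^\dagger M^{-s}\tilde c=e^{sX}G^{1/2}\,Y^\dagger e^{-2sX}Y\,G^{1/2}e^{sX}.$$

By (B1), (D1), (D2) and $\log z\le z-1$,

$$
2F_\eta(-s)\le\Sigma_0(L)-\Sigma_0(L-1)+ms-m+\mathcal T\big(e^{-2sX}(\Pi_{[0,L)}-\Pi_{[1,L)})\big).
$$

Apply (B4) with $b=0$ and $b=1$. By shift invariance, the second limit is $e^{-2s}$ times the first. Therefore

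$$
2F(-s)-2F(0)\le m(s-1)+(1-e^{-2s})\Big[\frac{me^{2sR}}{2s}-\mathcal T(e^{-2sX}Q_0)\Big].
$$

As $s\downarrow0$, the right side equals $2s(mR-D)+o(s)$. Hence $W_-\ge D-mR$, which proves (B3).

### 4. The boundary

Choose an integer $b\ge R$ beyond the support of $K$, so that $T\chi_{[b,\infty)}=V\chi_{[b,\infty)}$. Let $\mathcal K$ be the space of half-space vectors with $\chi_{[b,\infty)}T^\dagger\psi=0$. Its projection is $\chi_{[0,b-R)}+Q_b$, so (B3) gives $\dim\mathcal K=mb+W_-$.

Let $\Theta$ be the restriction of $\chi_{[0,b)}T^\dagger$ to $\mathcal K$. Its kernel is $\ker T^\dagger$, so

$$
N=mb+W_--\operatorname{rank}\Theta .
\tag{B5}
$$

For $v\in\ker T$ and $\psi\in\mathcal K$ we have $\langle\chi_{[0,b)}v,\Theta\psi\rangle=\langle v,T^\dagger\psi\rangle=0$. Moreover, $\chi_{[0,b)}$ is injective on $\ker T$, because $V$ is injective. Hence $\operatorname{rank}\Theta\le mb-N'$. Both densities are therefore finite, and $N-N'\ge W_-$.

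Replacing $V,T$ by their adjoints exchanges $N$ with $N'$ and turns $F(g)$ into $F(-g)$. This gives $N'-N\ge-W_+$ and proves (ii).

Under the assumptions of (iii), $T=V\chi_+$ is injective and $Q_0=\chi_{[-R,0)}+P$, where $P$ projects onto $\ker T^\dagger$. So (iii) follows from (B3).

For (iv), let $\mathcal K_s$ be the analogue of $\mathcal K$ for $V_{-s}$. Its dimension is $mb+W_-(s)$, where $W_-(s)$ is the left derivative of $F$ at $-s$. The operator $e^{-sX}$ maps $\mathcal K_s$ injectively into $\mathcal K$. By (B5), the kernel of $\Theta e^{-sX}$ on $\mathcal K_s$ has dimension at least $N-W_-+W_-(s)$. Its image under $e^{-sX}$ consists of exponentially decaying dark states. The left derivative of a convex function is left-continuous, so this lower bound tends to $N$ as $s\downarrow0$. Faithfulness of $\mathcal T$ gives (iv).

### 5. Chains and the finiteness criterion

For $d=1$, let $D(\omega)$ be the ordinary rank of $Q_0$ at $r=0$. Its mean is $D$. The space $V\ell^2(x\ge0)$ is obtained from $V\ell^2(x\ge1)$ by adding $m$ vectors. Comparing the codimensions of their closures in $\ell^2(x\ge-R)$ gives $m+D(\theta_1\omega)\le D(\omega)+m$.

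Both sides have the same finite mean, so they are almost surely equal. By ergodicity, $D(\omega)$ is a constant integer. Thus $W_-$ is an integer, and so is $W_+$ by passing to $V^\dagger$. The argument of Sec. B 4 now applies to individual samples. This proves (v) and completes the proof of Theorem 1. ∎

To prove Eq. (8), order the cells of a box $\Omega$ by a linear functional that is maximized, among the hopping vectors, only at $y$. The square matrix $\chi_{\Omega+y}V\chi_\Omega$ is then block triangular, and its Gram matrix is at most $\chi_\Omega M^0\chi_\Omega$. Hence

$$\mathbb E\log\det(\chi_\Omega M^0\chi_\Omega)\ge2|\Omega|\,\mathbb E\log|\det V(y,0)| .$$

By polynomial approximation, the left side divided by $|\Omega|$ tends to $2F_\eta(0)$. Now let $\eta\to0$.

For Eq. (9), Eq. (8) and Jensen's inequality give

$$\max(\lambda,\lambda'+g)\le F(g)\le\tfrac12\,\mathbb E\log\big(|u|^2+e^{2g}|u'|^2\big).$$

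So $F$ has the asymptotes $\lambda$ and $\lambda'+g$. It is convex, and its slopes are integers by (v) applied to each $V_g$. This forces Eq. (9).

## Appendix C: Absence of Kinks in the Honeycomb Network

We show that $F$ is a limit of free energies of periodic dimer models. These obey a curvature bound that does not depend on the period. A shift of $\mathbf g$ only rescales the laws of the couplings, so statements proved at $\mathbf g=0$ hold at every $\mathbf g$.

### 1. Periodic approximants

Repeat the couplings of an $L\times L$ box periodically. Let $\mathcal P(z,w)$ be the determinant of the resulting Bloch matrix. Its Ronkin function $\mathcal R(\mathbf g)$ is the mean of $\log|\mathcal P|$ over $|z|=e^{g_1}$, $|w|=e^{g_2}$. Put $F^{(L)}(\mathbf g)=L^{-2}\mathcal R(L\mathbf g)$.

Let $Z_L$ be the weighted sum over perfect matchings of the $L\times L$ torus. Up to sign, each coefficient of $\mathcal P$ is the total weight of the matchings in one homology class [16]. The degree of $\mathcal P$ is $L$ in each variable. Mahler's coefficient inequality therefore gives $(L+1)^{-2}4^{-L}Z_L\le e^{\mathcal R(0)}\le Z_L$, that is,

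$$
F^{(L)}(0)=L^{-2}\log Z_L+O(1/L).
\tag{C1}
$$

We claim that

$$
F(0)=\lim_{L\to\infty}L^{-2}\,\mathbb E\log Z_L .
\tag{C2}
$$

The quantity $F^{(L)}(0)$ is at most its $\eta$-regularized version. The mean of the latter tends to $F_\eta(0)$, because each moment of $V^\dagger V$ agrees with its periodic counterpart for large $L$. Hence the upper limit in (C2) is at most $F(0)$. It remains to show that $F(0)\le\mathcal G$, where $\mathcal G$ is the lower limit.

### 2. From free to periodic boundary conditions

We adapt the gluing method of Ref. [17] to random weights. For an $\ell\times\ell$ box $\Omega$ of cavities, consider the assignments $\iota:\Omega\to\{0,1,2\}$ that match the cavities to distinct neighboring qubits. Give $\iota$ the weight $w(\iota)=\prod_xJ_{\iota(x),x}$, and let $\tilde Z_\ell$ be the sum of these weights.

The Cauchy–Binet formula gives $\det(\chi_\Omega V^\dagger V\chi_\Omega)\le\tilde Z_\ell^2$. By (D3), the mean logarithm of this determinant is at least $2\ell^2F(0)$. It therefore suffices to show that

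$$\tilde{\mathcal G}:=\liminf_{\ell\to\infty}\ell^{-2}\,\mathbb E\log\tilde Z_\ell\le\mathcal G .$$

Changing every $\log J$ by at most $\delta$ changes either side by at most $\delta$. After rounding and a common rescaling, we may assume that the couplings take finitely many values, all at least $1$.

Draw $J$, and then draw $\iota$ with probability $w(\iota)/\tilde Z_\ell$. In terms of the Shannon entropy $H$, we have $\mathbb E\log\tilde Z_\ell=H(\iota|J)+\mathbb E\log w(\iota)$. Average this joint law over translations and take a subsequential limit $\mu$. Subadditivity and concavity of entropy give

$$\Phi(\mu):=h(\mu)-h(J)+\mathbb E_\mu\log J_{\iota(0),0}\ \ge\ \tilde{\mathcal G},$$

where $h$ denotes entropy per cell. The functional $\Phi$ is affine, and the ergodic components of $\mu$ have the same marginal for $J$. We may therefore take $\mu$ to be ergodic.

Let $p_i=\mu(\iota(0)=i)$. Each qubit is matched with probability $p_0+p_1+p_2=1$, so $\mu$ is supported on perfect matchings. We show that $\Phi(\mu)\le\mathcal G$.

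*Case 1: some $p_i$ vanishes.* The other two classes form disjoint lines, and each line is covered by bonds of a single class. Thus $h(\mu)=h(J)$. The law of large numbers along the lines gives $\Phi(\mu)\le\max_i\lambda_i$. This is at most $\mathcal G$, since the torus has a matching made of each single class.

*Case 2: all $p_i$ are positive.* We use Thurston's height function [18]. The faces form a triangular lattice with steps $\mathbf a_0+\mathbf a_1+\mathbf a_2=0$, where $\mathbf a_i$ crosses a bond of class $i$. Along such a step, the height $\mathsf h$ changes by $1$ if the bond is empty and by $-2$ if it is occupied.

Let $\rho(v)$ be the least number of these steps with sum $v$. Matchings correspond to the functions for which $\mathsf h(f')-\mathsf h(f)$ is at most $\rho(f'-f)$ and is congruent to it modulo 3. A function with these properties on a subset of the faces extends to all faces by $\min_{f'}[\mathsf h(f')+\rho(f-f')]$.

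The mean slope under $\mu$ is the linear function $\mathsf s$ with $\mathsf s(\mathbf a_i)=1-3p_i$. It obeys $\mathsf s(v)\le\rho(v)-c|v|$ for some $c>0$. Call an assignment on $\Omega$ *flat* if its height differs from $\mathsf s$ plus a constant by at most $\epsilon\ell$ on the adjacent faces. By the ergodic theorem and the Lipschitz bound on $\mathsf h$, the $\mu$-probability of being flat tends to one.

Given $L$, choose $\ell=\lfloor L/(1+C\epsilon)\rfloor$. Copy the height of a flat assignment to the boxes $\Omega+Lv$, $v\in\mathbb Z^2$, adding the offset $v_1H_1+v_2H_2$. Here $H_j$ is an integer with the required residue modulo 3 that lies within 3 of $L\,\mathsf s(e_j)$. For faces $f,f'$ in copies that differ by $v\ne0$,

$$\mathsf h(f')-\mathsf h(f)\le\rho(f'-f)-c|f'-f|+2\epsilon\ell+3|v|_1 ,$$

and $|f'-f|\ge(C\epsilon\ell-O(1))\,|v|_\infty$. Choose $C$ large, depending only on $c$. For large $\ell$ the right side is then at most $\rho(f'-f)$. The extension formula now produces a matching of the torus that agrees with the assignment on $\Omega$.

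Since all couplings are at least $1$, $Z_L$ is at least $1$ and at least the total weight of the flat assignments. Apply the Gibbs variational inequality separately to the flat and the non-flat assignments:

$$
\ell^2\Phi(\mu)\le H(\iota_\Omega|J_\Omega)+\mathbb E_\mu\log w(\iota_\Omega)\le\log2+\mathbb E\log Z_L+O(\ell^2)\,\mu(\text{not flat}).
$$

Hence $\Phi(\mu)\le(1+C\epsilon)^2\mathcal G$. Letting $\epsilon\to0$ proves (C2).

### 3. The protected phase

By Eq. (8), $F(\mathbf g)\ge\max(\lambda_0,\lambda_1+g_1,\lambda_2+g_2)$. As $g_1\to-\infty$, $V$ converges in norm to a family of decoupled chains. Each $F_\eta$ is norm-continuous in $V$, so Eq. (9) gives

$$
\lim_{g_1\to-\infty}F(\mathbf g)=\max(\lambda_0,\lambda_2+g_2).
\tag{C3}
$$

By convexity and Theorem 1(iii), the zigzag edge therefore has $N>0$ if and only if $F(0)>\max(\lambda_0,\lambda_2)$.

The function $\log Z_L$ is convex in the variables $\log J$. Jensen's inequality and (C2) thus bound $F(0)$ from below by its value for the constant couplings $e^{\lambda_i}$:

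$$
F(0)\ge\int_0^{2\pi}\frac{dk}{2\pi}\,\log\max\big(e^{\lambda_1},\,|e^{\lambda_0}+e^{\lambda_2+ik}|\big).
\tag{C4}
$$

The right side exceeds $\max(\lambda_0,\lambda_2)$ exactly when $e^{\lambda_1}>|e^{\lambda_0}-e^{\lambda_2}|$. This proves (b).

For (c), take $L$ divisible by 3 and cover the vertices of the torus by $L^2/3$ disjoint hexagons. Each hexagon has two matchings, and each of these uses one bond of every class. Keeping the heavier matching in every hexagon gives

$$F(0)\ge\tfrac13(\lambda_0+\lambda_1+\lambda_2)+\tfrac16\sigma\kappa ,$$

which yields Eq. (11).

### 4. Differentiability

For a convex function $f$ on $\mathbb R^2$, the Monge–Ampère measure of a set $E$ is the area $|\partial f(E)|$ of its image under the subdifferential. We use the following published results.

- For positive periodic weights, $\mathcal P=0$ is a Harnack curve [16,19]. The Monge–Ampère measure of its Ronkin function is $\pi^{-2}$ times Lebesgue measure restricted to the amoeba of the curve [20].
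- Monge–Ampère measures converge weakly under locally uniform convergence [21].
- A convex function on a planar convex domain is strictly convex if its Monge–Ampère measure is at least a positive multiple of Lebesgue measure (Alexandrov's theorem) [21].

The first result gives $|\partial F^{(L)}(E)|\le|E|/\pi^2$, because the rescaling $L^{-2}\mathcal R(L\mathbf g)$ preserves this bound.

Changing one coupling changes $\log Z_L$ by $O(1)$. By the Efron–Stein inequality, $L^{-2}\log Z_L$ has variance $O(L^{-2})$. With (C1) and (C2), this shows that $F^{(L)}(\mathbf g)\to F(\mathbf g)$ in probability. Along a subsequence, convergence holds almost surely at all rational $\mathbf g$. These functions are convex and uniformly Lipschitz, so the convergence is locally uniform. Consequently

$$
|\partial F(E)|\le|E|/\pi^2 .
\tag{C5}
$$

Since $F(\mathbf g)-\max(0,g_1,g_2)$ is bounded, the Legendre transform $F^*$ is finite exactly on the triangle $p_1,p_2\ge0$, $p_1+p_2\le1$. For a compact set $E$ in its interior, $E\subset\partial F(\partial F^*(E))$. Thus (C5) gives $|\partial F^*(E)|\ge\pi^2|E|$, and $F^*$ is strictly convex in the interior.

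Suppose that $\partial F(0)$ contains a segment. Then $F^*$ is constant on it, so the segment lies in a side of the triangle. Rotation of the lattice permutes the bond classes, so we may take this side to be $p_1=0$. By (C3),

$$\max(\lambda_0,\lambda_2+g_2)\ge F(0)+p_2g_2$$

holds for all $g_2$ and for two different values of $p_2$. Since $F(0)\ge\max(\lambda_0,\lambda_2)$, this forces $\lambda_0=\lambda_2=F(0)$. But for $\lambda_0=\lambda_2$, (C4) gives $F(0)>\lambda_0$, a contradiction. Hence $F$ is differentiable at $0$, and therefore everywhere. Theorem 1 then gives $N-N'=W=\mathbf n\cdot\nabla F(0)$.

Finally, rescale all three classes by factors $e^{g_i}$. The log-determinant becomes $g_0+F(g_1-g_0,g_2-g_0)$, whose three partial derivatives add up to one. If the classes have the same law, rotation symmetry and (C2) make them equal at the origin. So $\nabla F(0)=(1/3,1/3)$. Equation (10) follows from Theorem 1(iii) and Proposition 1. This proves (a) and completes the proof of Theorem 2. ∎
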